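# A direct construction of local quantizations of Poisson groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof of the theorem of Etingof and Kazhdan [EK2] that Poisson formal and algebraic groups in characteristic zero have local quantizations. In Chapter 1 we deform the product of translation invariant functions of several group variables, and read off the coproduct from this product. This simplifies the approach of Ševera [Se] and Pulmann–Ševera [PS]: no Drinfeld double, monoidal category or coherence theorem is needed. Chapter 1 uses one theorem of Drinfeld on braids, which the earlier proofs quote in the form of the existence of a rational associator. In Chapter 2 we prove this theorem as well, without the pentagon and hexagon equations.

## 1. Local quantization of Poisson groups.

### 1.1. *Poisson groups.*

Throughout, $k$ is a field of characteristic zero. The group $G$ is either a finite-dimensional formal group or an affine algebraic group over $k$, not necessarily connected, with unit $e$ and Lie algebra $\mathfrak g$.

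For a finite set $S$, let $O(G^S)$ be the ring of functions of the variables $x_i\in G$, $i\in S$. Formulas involving points of $G$ are identities in such rings. Put $H=O(G)[[h]]$. Tensor products are completed $h$-adically, and in the formal case also in the power series topology, so that $H^{\otimes n}=O(G^n)[[h]]$.

We assume that $G$ is a Poisson group, i.e. that $O(G)$ has a Poisson bracket preserved by the coproduct $(\Delta_0f)(x,y)=f(xy)$. Let $X_a$ be a basis of $\mathfrak g$, acting by right invariant vector fields. We sum over repeated indices $a,b,c$. Then $\{f,g\}=P^{ab}\,X_af\,X_bg$ for a function $P:G\to\Lambda^2\mathfrak g$, and the condition on $\Delta_0$ reads
$$P(xy)=P(x)+\operatorname{Ad}_xP(y).\tag{1}$$
In particular, $P(e)=0$.

### 1.2. *Local quantization.*

**Definition 1.1** [EK2]. A *local quantization* of $G$ is a topological Hopf algebra $(H,*,\Delta)$ over $k[[h]]$ with the following two properties. First,
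$$f*g=fg+\frac h2\{f,g\}+O(h^2),\qquad \Delta f=\Delta_0f+O(h^2).$$
Second, the coefficients of $*$ are bidifferential operators on $G$, and those of $\Delta$ have the form $D\circ\Delta_0$, where $D$ is a differential operator on $G\times G$.

**Theorem 1.1.** *Every Poisson formal group and every Poisson algebraic group over $k$ has a local quantization.*

Call a function on $G^S$ *invariant* if it is unchanged by simultaneous left translations of its variables. An example is
$$f_{ij}=f(x_i^{-1}x_j),\qquad f\in H.$$
Let $B_S\subset O(G^S)[[h]]$ be the space of invariant functions. We will deduce the theorem from the following statement, which concerns only products.

**Proposition 1.2.** *The spaces $B_S$, for finite linearly ordered sets $S$, carry associative $k[[h]]$-bilinear products $*$ with unit $1$ such that:*

*(i) the map $B_S\to B_{S'}$ induced by an increasing injection $S\to S'$ is a homomorphism;*

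*(ii) the coefficients of $*$ are given by bidifferential operators on $G^S$, and $F*F'-FF'$ vanishes both modulo $h$ and at the point $(e,\dots,e)$;*

*(iii) $f_{01}*g_{01}=\left(fg+\frac h2\{f,g\}\right)_{01}+O(h^2)$;*

*(iv) $f_{01}*g_{12}=g_{12}*f_{01}$, and this element equals $f_{01}g_{12}+O(h^2)$.*

The coproduct $\Delta f=\sum f'\otimes f''$ will be the unique solution of the equation $\sum f'_{01}*f''_{12}=f_{02}$.

### 1.3. *The operators $t_{ij}$.*

Let $A_S$ be the graded $\mathbb Q$-algebra with generators $t_{ij}=t_{ji}$ of degree $1$, where $i\ne j\in S$, and relations
$$[t_{ij},t_{il}+t_{jl}]=0,\qquad [t_{ij},t_{lm}]=0\qquad(i,j,l,m\text{ distinct}).\tag{2}$$
For a map $\varphi:S\to T$ with fibers $S_p$, $p\in T$, set
$$\varphi^*t_{pq}=\sum_{i\in S_p,\ j\in S_q}t_{ij}.$$
By (2), this defines a homomorphism $\varphi^*:A_T\to A_S$, and the images in $A_S$ of $A_T$ and of the algebras $A_{S_p}$ commute pairwise. Let $\varphi_*:O(G^S)\to O(G^T)$ be the map which replaces each $x_i$ by $x_{\varphi(i)}$.

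We let $t_{ij}$ act on $O(G^S)$ by
$$t_{ij}=\bigl(P^{ab}(x_j)-P^{ab}(x_i)\bigr)X_a^iX_b^j,$$
where the superscript of a vector field shows the variable on which it acts.

**Lemma 1.3.** *(i) The operators $t_{ij}$ commute with simultaneous left translations and satisfy (2).*

*(ii) $t_{pq}\,\varphi_*=\varphi_*\,\varphi^*(t_{pq})$, and $\varphi_*t_{ij}=0$ if $\varphi(i)=\varphi(j)$.*

*(iii) The operators $\varphi^*(t_{pq})$ annihilate any tensor product of invariant functions, one for each fiber of $\varphi$.*

*Proof.* Put $\xi_b=P^{ab}X_a$ and $r_{ij}=\xi_b^iX_b^j$, so that $t_{ij}=-r_{ij}-r_{ji}$. The first claim of (ii) is then the chain rule. The second holds because the coefficients of $t_{ij}$ vanish for $x_i=x_j$. Part (iii) holds because $\sum_{j\in S_q}X_b^j$ annihilates invariant functions on $G^{S_q}$.

Let $L_yF=F(yx_1,yx_2,\dots)$. By (1),
$$L_y^{-1}r_{ij}L_y=r_{ij}-P^{ab}(y)X_a^iX_b^j.$$
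The last term is skew in $i,j$, so $t_{ij}$ commutes with $L_y$. Differentiating at $y=e$, we also see that $[X_a^i+X_a^j,r_{ij}]$ is a combination of the $X_b^iX_c^j$ with constant coefficients. Therefore the operator
$$C_{123}=[r_{12},r_{13}]+[r_{12}+r_{13},r_{23}]=[\xi_b,\xi_c]^1X_b^2X_c^3+\xi_a^1\,[X_a^2+X_a^3,r_{23}]$$
has the form $C^{abc}(x_1)X_a^1X_b^2X_c^3$. Its coefficients depend on $x_1$ alone, so they can be computed on the diagonal $x_1=x_2=x_3$. Write
$$C_{123}=(r_{12}+r_{13})r_{23}-(r_{13}+r_{23})r_{12}+(r_{12}-r_{23})r_{13}.$$
Applied to $f\otimes g\otimes l$ and restricted to the diagonal, these three terms give
$$\{f,\{g,l\}\}-\{\{f,g\},l\}+\{\{f,l\},g\}=0.$$
Hence $C_{123}=0$. It follows that
$$[t_{12},t_{13}+t_{23}]=C_{123}+C_{213}-\xi_b^3\,[t_{12},X_b^1+X_b^2]=0.$$
The second relation in (2) is clear. $\square$

### 1.4. *Braids.*

A *word* on $S$ is a linear ordering of $S$ together with a complete bracketing, such as $(2(13))4$. The empty word is allowed. Let $\operatorname{Conf}_S$ be the space of injective maps $z:S\to\mathbb C$. The *chamber* of a word is the convex set of real configurations ordered as in that word.

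A *braid* $\beta:u\to v$ is a homotopy class of paths in $\operatorname{Conf}_S$ from the chamber of $u$ to that of $v$. The words $u,v$ are part of the data. The *winding number* $w_{ij}(\beta)\in\frac12\mathbb Z$ is the increment of $\frac1{2\pi}\arg(z_j-z_i)$ along the path.

Let $\varphi:S\to T$ be any map. Given a word on $T$ and words on the fibers $S_p$, we get a word on $S$ by substitution, erasing the letters whose fibers are empty. In the same way, a braid $\beta$ on $T$ and braids $\gamma_p$ on the fibers give a braid $\beta(\gamma)$ on $S$. If $\beta$ is represented by $z(s)$ and the $\gamma_p$ by $y(s)$, then $\beta(\gamma)$ is represented by
$$z_{\varphi(i)}(s)+\eta\,y_i(s),\qquad \eta>0\text{ small}.$$
Doubling and erasing strands are special cases.

**Theorem 1.4** (Drinfeld). *One can assign to every braid $\beta$ on every finite set $S$ an element $Z(\beta)$ of the degree completion of $A_S$ so that*
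$$Z(\beta'\beta)=Z(\beta')Z(\beta),\tag{Z1}$$
$$Z(\beta(\gamma))=\varphi^*Z(\beta)\prod_pZ(\gamma_p),\tag{Z2}$$
$$Z(\beta)=1+\sum_{\{i,j\}}w_{ij}(\beta)\,t_{ij}+(\text{terms of degree}\ge2).\tag{Z3}$$

This theorem does not involve $G$, and is proved in Chapter 2. By (Z1) and (Z3), the identity braid of any word goes to $1$.

Let $Z(\beta)$ act on $O(G^S)[[h]]$, with its part of degree $n$ multiplied by $h^n$. By (Z2) and Lemma 1.3, we have
$$\varphi_*\,Z(\beta(\gamma))=Z(\beta)\,\varphi_*,\tag{3}$$
$$Z(\beta(\gamma))\bigotimes_pF_p=\bigotimes_pZ(\gamma_p)F_p\qquad\text{for }F_p\in B_{S_p}.\tag{4}$$
Thus restriction to a diagonal removes the inner braids, and invariance removes the outer one.

### 1.5. *Products of invariant functions.*

Let $E$ be a disjoint union of linearly ordered sets, numbered $1,\dots,n$ and called *rows*. Let $U\subset\operatorname{Conf}_E$ be the open set where $\operatorname{Re}z$ increases along each row, and no point lies vertically below a point of an earlier row.

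Raising the $q$-th row by $qs$, for all $q$ and some $s\ge0$, preserves $U$. For large $s$ it carries any given compact subset of $U$ into the convex subset where each row lies wholly higher than the earlier ones. Thus $U$ is connected and simply connected.

Consequently, any two words in which all rows increase are joined by exactly one braid represented by a path in $U$. We call this braid *layered*. A composition of layered braids is layered.

*Proof of Proposition 1.2.* For $S=\{s_1<s_2<\cdots\}$ let $[S]$ be the word $(\cdots((s_1s_2)s_3)\cdots)$. Erasing letters from such a word gives a word of the same kind.

Let $F_q\in B_{S_q}$, where $S_1,\dots,S_n\subset S$. Let $E$ be the disjoint union of the rows $S_q$. Call the fibers of the natural map $m:E\to S$ *columns*. Choose two words on $E$:

- a word $u$, obtained by substituting the words $[S_q]$ into any word on $\{1,\dots,n\}$;
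- a word $v$, obtained by substituting any words on the columns into $[S]$.

Let $\beta:u\to v$ be the layered braid, and set
$$\langle F_1,\dots,F_n\rangle=m_*\,Z(\beta)\,(F_1\otimes\dots\otimes F_n).\tag{5}$$
This element lies in $B_S$ by Lemma 1.3(i).

It does not depend on the choices. Indeed, the layered braid between two choices of $u$ moves the rows as small horizontal blocks. So it has the form $\alpha(\mathrm{id})$, and by (4) it fixes $F_1\otimes\dots\otimes F_n$. The layered braid between two choices of $v$ moves points only within their columns. So it has the form $\mathrm{id}(\gamma)$, and by (3) it is absorbed by $m_*$.

Nor does (5) change if we enlarge the sets $S_q$ and $S$ by variables on which the functions do not depend. For by (3), applied to the inclusion of the old set $E$ into the new one, the additional strands may be erased.

Define $F*F'=\langle F,F'\rangle$. The last observation proves (i). It also shows that $1\in B_\emptyset$ is a unit, because for the rows $\emptyset$ and $S$ the braid $\beta$ is the identity of $[S]$.

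To prove associativity, take all rows equal to $S$. Let $\beta$ be a braid defining $*$, and let $\varphi$ merge the first two of three rows. By (4) and (3),
$$
\begin{aligned}
(F_1*F_2)*F_3&=m_*Z(\beta)\,\varphi_*\bigl(Z(\beta)(F_1\otimes F_2)\otimes F_3\bigr)\\
&=(m\varphi)_*\,Z(\beta'')Z(\beta')(F_1\otimes F_2\otimes F_3).
\end{aligned}
$$
Here $\beta'$ is $\beta$ with a third row placed at rest beside it, and $\beta''$ is $\beta$ with each strand of its first row doubled. Both braids are layered, so by (Z1) the result is $\langle F_1,F_2,F_3\rangle$. Merging the last two rows instead gives the same value for $F_1*(F_2*F_3)$.

Formula (5) shows that $*$ is bidifferential and reduces to the usual product modulo $h$. All the $t_{ij}$ have zero coefficients at $(e,\dots,e)$. This proves (ii).

For (iii), the rows are $\{0,1\}$ and $\{0',1'\}$. Take $u=(01)(0'1')$ and $v=(00')(11')$. The only nonzero winding number is $w_{10'}=\frac12$, so the coefficient of $h$ in (5) is $\frac12m_*t_{10'}(f_{01}g_{0'1'})$. At $x_0=e$, $x_1=x$ it equals
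$$\tfrac12\,(-P^{ab})(X_af)(-X_bg)(x)=\tfrac12\{f,g\}(x).$$

For (iv), the rows are $\{0,1\}$ and $\{1',2'\}$. Take $u=(01)(1'2')$ and $v=(0(11'))2'$. These words have the same chamber, and a constant path is layered whichever row is numbered first. Thus (5) gives literally the same expression for $f_{01}*g_{12}$ and for $g_{12}*f_{01}$. All winding numbers are zero, so there is no term of order $h$. $\square$

### 1.6. *The coproduct.*

*Proof of Theorem 1.1.* On $G^{n+1}$ use the coordinates $x_0$ and $y_i=x_{i-1}^{-1}x_i$. The invariant functions are the functions of $y_1,\dots,y_n$, so $B_{\{0,\dots,n\}}=H^{\otimes n}$ as a $k[[h]]$-module. For $n=1$ we obtain an associative product $*$ on $H$. By Proposition 1.2(iii) it has the required expansion, and by (i) the map $f\mapsto f_{ij}$ is a homomorphism whenever $i<j$.

Define $\theta_n:H^{\otimes n}\to B_{\{0,\dots,n\}}$ for $n=2,3$ by
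$$\theta_2(f\otimes g)=f_{01}*g_{12},\qquad \theta_3(f\otimes g\otimes l)=f_{01}*g_{12}*l_{23}.$$
These maps are the identity modulo $h$, so they are invertible. Since $f_{02}=f(y_1y_2)=\Delta_0f$, we may set
$$\Delta f=\theta_2^{-1}(f_{02})=\theta_2^{-1}\Delta_0f.$$

*Locality.* Write the operators of Proposition 1.2(ii) in the coordinates $x_0,y_i$, and put $x_0=e$. For $n=1$ this shows that $*$ is bidifferential on $G$. For $n=2$ it shows that each coefficient of $\theta_2(f\otimes g)$ is a finite sum of terms $c(y_1,y_2)(Df)(y_1)(D'g)(y_2)$, where $c\in O(G^2)$ and $D,D'$ are differential operators on $G$. Hence $\theta_2$ is a series of differential operators on $G\times G$, and by (iv) it equals $1+O(h^2)$. Both statements then hold for $\theta_2^{-1}$, as required.

*Multiplicativity.* By (iv), $\theta_2$ is an isomorphism from the tensor square of the algebra $(H,*)$ onto $B_{\{0,1,2\}}$. Hence $\Delta$ is a homomorphism of unital algebras.

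*Coassociativity.* Write $\Delta f=\sum f'\otimes f''$. By (i), we have $\sum f'_{ij}*f''_{jl}=f_{il}$ for all $i<j<l$. Using this twice, we find that $\theta_3$ sends both $(\Delta\otimes1)\Delta f$ and $(1\otimes\Delta)\Delta f$ to $f_{03}$. So these two elements are equal.

*Counit.* Let $\epsilon(f)=f(e)$. By (ii), $\epsilon$ is a homomorphism and $(\epsilon\otimes\epsilon)\theta_2=\epsilon\otimes\epsilon$. Hence $(\epsilon\otimes\epsilon)\Delta=\epsilon$. Applying $\epsilon\otimes\epsilon\otimes1$ to the coassociativity identity, we see that $(\epsilon\otimes1)\Delta$ is idempotent. It equals $1$ modulo $h$, so it is invertible, and therefore equal to $1$. Similarly $(1\otimes\epsilon)\Delta=1$.

*Antipode.* The convolution algebra of continuous endomorphisms of $H$ is $h$-adically complete. The identity map is invertible in it modulo $h$, because $G$ is a group. Hence it is invertible, and its inverse is the antipode. $\square$

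**Remarks.** 1. The argument applies equally to Poisson Lie groups, with smooth or holomorphic functions and completed tensor products. The construction is also functorial, since pullback along a morphism of Poisson groups intertwines the operators $t_{ij}$.

2. The original proof [EK2] starts from the quantization of Lie bialgebras constructed in [EK1], and checks that its formulas are local. The simplest previous proof known to us is Ševera's [Se]. It uses the dressing action of the Drinfeld double, the braided category of modules over the double defined by an associator, and a general construction of Hopf algebras from adapted functors. Pulmann and Ševera [PS] avoid the double by identifying Hopf and Poisson Hopf algebras with certain lax monoidal functors, their nerves.

We owe to these papers, and to [LS], the ideas of working on $G^n/G$ and of multiplying by means of a braid. The resulting $*$ and $\Delta$ are, up to conventions, given by the formulas of [Se]. Up to sign, $t_{ij}$ is the action of the Casimir element of the double.

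The simplification is in the proof. Lemma 1.3 comes directly from (1) and the Jacobi identity. Formulas (3), (4) and the simple connectedness of $U$ replace the categorical constructions. Only the product (5) has to be built, and the Hopf axioms follow from it formally.

## 2. Rational expansions of braids.

Here we prove Theorem 1.4. We first construct $Z$ over a commutative $\mathbb Q$-algebra $R$, chosen so that no limits need to be taken. Then we pass to $\mathbb Q$ by linear algebra.

### 2.1. *Holonomy.*

Consider the Knizhnik–Zamolodchikov form on $\operatorname{Conf}_S$,
$$\omega_S=\kappa\sum_{\{i,j\}}t_{ij}\,\omega_{ij},\qquad \omega_{ij}=d\log(z_j-z_i),\qquad \kappa=\frac1{2\pi\sqrt{-1}}.$$
It is closed. Also $\omega_S\wedge\omega_S=0$, by (2) and the identity
$$\omega_{ij}\wedge\omega_{jl}+\omega_{jl}\wedge\omega_{li}+\omega_{li}\wedge\omega_{ij}=0.$$
So the holonomy of the equation $dW=\omega_SW$ along a path depends only on the homotopy class of the path. Its part of degree $n$ is the $n$-fold iterated integral of $\omega_S$.

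Our paths will depend on a parameter $\delta\to+0$. Let $R$ be the algebra of germs of complex functions of $\delta$ which are $O(|\log\delta|^n)$ for some $n$, modulo the ideal of those which are $O(\delta|\log\delta|^n)$ for some $n$. Clearly $R\ne0$.

Let $\omega,\omega'$ be linear combinations of the $t_{ij}$ whose coefficients are 1-forms on an interval, depending on $\delta$. Replacing the factors of an iterated integral one at a time gives the following rule.

$(*)$ *If $\int|\omega|=O(|\log\delta|)$ and $\int|\omega-\omega'|=O(\delta)$, then the holonomies of $\omega$ and $\omega'$ define the same series with coefficients in $R$.*

### 2.2. *Construction over $R$.*

Let $u$ be a word. For a subword $w$ (a letter or a bracketed block), let $\rho_w$ be the diameter of the set $\{z_i: i\in w\}$. It is a linear function on the chamber of $u$.

A *$u$-configuration* is a polynomial family $z(\delta)$, lying in this chamber for small $\delta$, such that
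$$\rho_{w'},\ \rho_{w''}=O(\delta)\,\rho_w\quad\text{for every subword }w=(w'w'').$$
Such families exist by induction: from families $z',z''$ for $w',w''$ form the family $(\delta z',\,1+\delta z'')$ for $w$. Put
$$N(z)=\exp\Bigl(\kappa\sum_{\{i,j\}}t_{ij}\log|z_j-z_i|\Bigr).$$

**Lemma 2.1.** *For two $u$-configurations $z,\tilde z$, the holonomy along the segment from $z$ to $\tilde z$ equals $N(\tilde z)N(z)^{-1}$ over $R$.*

*Proof.* For $w=(w'w'')$ put $t_w=\sum_{i\in w',j\in w''}t_{ij}$. These elements commute by (2). Set $\ell=\kappa\sum_wt_w\log\rho_w$.

If $i\in w'$ and $j\in w''$, the ratio $(z_j-z_i)/\rho_w$ is $1+O(\delta)$ at both ends of the segment. It is monotone along the segment, being a quotient of positive affine functions. Hence $\int|\omega_S-d\ell|=O(\delta)$. Each $\rho_w$ is monotone too, so $\int|d\ell|=O(|\log\delta|)$. By $(*)$, the holonomy is $e^{\ell(\tilde z)}e^{-\ell(z)}$. Finally, $e^\ell=N$ over $R$ at both ends. $\square$

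**Proposition 2.2.** *Theorem 1.4 holds with coefficients in $R$.*

*Proof.* Given $\beta:u\to v$, choose a $u$-configuration $z$ and a $v$-configuration $z'$. Represent $\beta$ by a path from $z$ to $z'$ in three pieces: a segment in the chamber of $u$, a smooth path independent of $\delta$, and a segment in the chamber of $v$. This path has length $O(1)$. All distances between its points are at least $\delta^K$ for some integer $K>0$, and $\int|\omega_S|=O(|\log\delta|)$. So we can define, over $R$,
$$Z(\beta)=N(z')^{-1}\operatorname{Hol}(\beta)\,N(z).$$
By Lemma 2.1 this does not depend on $z,z'$, and (Z1) follows. In degree one the factors $N$ cancel the increments of $\log|z_j-z_i|$ and leave the increments of the arguments. This gives (Z3).

For (Z2), take such paths $z(s)$ for $\beta$ and $y(s)$ for the $\gamma_p$, with a common $K$. Then
$$z_{\varphi(i)}(s)+\delta^{2K+1}y_i(s)$$
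represents $\beta(\gamma)$. Its ends are configurations for the substituted words, since $\delta^{2K+1}$ is $O(\delta)$ times any distance $|z_p-z_q|$. Along this path, $\omega_S$ differs from $\varphi^*\omega_T+\sum_p\omega_{S_p}$ by the sum of the terms
$$\kappa\,t_{ij}\;d\log\Bigl(1+\delta^{2K+1}\frac{y_j-y_i}{z_{\varphi(j)}-z_{\varphi(i)}}\Bigr),\qquad \varphi(i)\ne\varphi(j).$$
The fraction has size $O(\delta^{-K})$ and total variation $O(\delta^{-2K})$, so $(*)$ applies. The forms $\varphi^*\omega_T$ and $\omega_{S_p}$ take values in pairwise commuting subalgebras. Hence the holonomy equals $\varphi^*\operatorname{Hol}(\beta)\prod_p\operatorname{Hol}(\gamma_p)$ over $R$.

At each end, $N$ factors in the same way, into $\varphi^*N(z)$ and the elements $N(\delta^{2K+1}y|_{S_p})$. Multiplying a configuration for a word by $\delta^{2K+1}$ gives another configuration for that word. This proves (Z2). $\square$

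### 2.3. *Descent to $\mathbb Q$.*

Let $V=V(u,v)$ be the $\mathbb Q$-vector space whose basis is the set of braids $u\to v$ on $S$. It is a free module of rank one over $V(u,u)$, the group algebra of the pure braid group. Let $I$ be the augmentation ideal of this algebra, and put $V^n=VI^n$. Extend $Z$ linearly, and extend composition and substitution multilinearly.

**Lemma 2.3** (Kohno). *The series in $Z(V^n)$ have no terms of degree less than $n$. Their terms of degree $n$ are rational, and define an isomorphism of $V^n/V^{n+1}$ onto the part of degree $n$ of $A_S$.*

*Proof.* Multiplying by a fixed braid, we may assume that $u=v$. The pure braid group is generated by Artin's loops $\sigma_{ij}$, where $\sigma_{ij}$ has $w_{ij}=1$ and all other winding numbers zero. So the algebra $\bigoplus_nI^n/I^{n+1}$ is generated by the classes $\tau_{ij}$ of $\sigma_{ij}-1$. For any loop $\sigma$, the class of $\sigma-1$ in $I/I^2$ is $\sum w_{ij}(\sigma)\tau_{ij}$.

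Let $\varphi$ identify $i$ with $j$ and nothing else. The loops $\mathrm{id}(\sigma_{ij})$ and $\sigma_{pq}(\mathrm{id})$ commute. Transporting them to the base point $u$ changes neither this fact nor their winding numbers. Hence $\tau_{ij}$ commutes with $\tau_{il}+\tau_{jl}$ and with $\tau_{lm}$. So $t_{ij}\mapsto\tau_{ij}$ defines a surjection $A_S\to\bigoplus_nI^n/I^{n+1}$. By (Z1) and (Z3), the map induced by $Z$ is its left inverse. $\square$

*Proof of Theorem 1.4.* Fix $M\ge2$. By Lemma 2.3, $Z$ induces isomorphisms
$$(V/V^M)\otimes R\longrightarrow(A_S/A_S^{\ge M})\otimes R.$$
In particular, $V^M$ is the kernel of $Z$ modulo degree $M$. So by (Z1) and (Z2), composition and substitution are defined on the quotients $V/V^M$.

Let $\partial$ be the operator on $A_S$ which multiplies elements of degree $n$ by $n$, and put $D=Z^{-1}\partial Z$. It has two properties:

(a) $D$ satisfies the Leibniz rule for composition and for substitution;

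(b) $D$ preserves the filtration and acts by $n$ on its $n$-th graded piece.

Choose a $\mathbb Q$-linear map $\lambda:R\to\mathbb Q$ with $\lambda(1)=1$, the same for all $u,v,M$. Define an operator on $V/V^M$ by
$$D_0x=(1\otimes\lambda)\,D(x\otimes1).$$
Properties (a) and (b) are inhomogeneous linear equations for $D$ with rational coefficients, so they hold for $D_0$.

By (b), $D_0$ is diagonalizable. Every $x\in V/V^M$ is uniquely a sum $\sum_{n<M}x_n$ with $D_0x_n=nx_n$, and $x_n\in V^n/V^M$. Set
$$Z_0(x)=\sum_{n<M}\bigl(\text{the term of degree }n\text{ of }Z(x_n)\bigr).$$
This is rational by Lemma 2.3.

By (a), eigenvalues add under composition and substitution. So (Z1) and (Z2) for $Z_0$ follow by applying (Z1) and (Z2) for $Z$ to eigenvectors and taking leading terms.

The maps $Z_0$ are compatible as $M$ varies, so they define series in the completions of the algebras $A_S$. For $M=2$, the map $Z$ is already rational by (Z3), so $D_0=D$ and $Z_0=Z$. Thus $Z_0$ also satisfies (Z3). $\square$

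**Remark.** Theorem 1.4 is Drinfeld's theorem on rational associators [Dr], in the formulation of Bar-Natan [BN], without the group-like condition, which we do not need. The use of the Knizhnik–Zamolodchikov holonomy goes back to Kohno [Ko], and that of nested configurations to [Dr]. The descent is the argument of [Dr, §5] with the Grothendieck–Teichmüller group removed. The principle behind it, splitting a filtration by a lift of the grading, is Sullivan's [Su]; see also [Pe]. Since this descent works from any nonzero commutative $\mathbb Q$-algebra, the ring $R$ can take the place of the regularized limits that define Drinfeld's complex associator.

## References

[BN] D. Bar-Natan, *On associators and the Grothendieck–Teichmüller group I*, Selecta Math. (N.S.) 4 (1998), 183–212.

[Dr] V. Drinfeld, *On quasitriangular quasi-Hopf algebras and on a group that is closely connected with* $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, Leningrad Math. J. 2 (1991), 829–860.

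[EK1] P. Etingof and D. Kazhdan, *Quantization of Lie bialgebras, I*, Selecta Math. (N.S.) 2 (1996), 1–41.

[EK2] P. Etingof and D. Kazhdan, *Quantization of Poisson algebraic groups and Poisson homogeneous spaces*, arXiv preprint, October 1995.

[Ko] T. Kohno, *Monodromy representations of braid groups and Yang–Baxter equations*, Ann. Inst. Fourier 37 (1987), no. 4, 139–160.

[LS] D. Li-Bland and P. Ševera, *On deformation quantization of Poisson–Lie groups and moduli spaces of flat connections*, arXiv:1307.2047.

[Pe] D. Petersen, *Minimal models, GT-action and formality of the little disk operad*, arXiv:1303.1448.

[PS] J. Pulmann and P. Ševera, *Quantization of Poisson Hopf algebras*, arXiv:1906.10616.

[Se] P. Ševera, *Quantization of Lie bialgebras revisited*, arXiv:1401.6164.

[Su] D. Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS 47 (1977), 269–331.
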